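\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Equivariant comparison of quantum homogeneous spaces]{A short proof of the equivariant comparison theorem for quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamashita's theorem that the quotients of a $q$-deformed compact Lie group by its Poisson--Lie quantum subgroups are independent of $q \in (0,1]$ in torus equivariant $\KK$-theory. The quantum discs are handled by a single Bott cycle, and the cell decomposition of the continuous field is derived from the cancellation property of the coproduct. The argument uses neither the Universal Coefficient Theorem nor the classification of irreducible representations.
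\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple compact Lie group with maximal torus $T$. Each Poisson--Lie subgroup $K^{S,L}$ of $G$ deforms to a quantum subgroup of $G_q$, and the quotients $G_q/K^{S,L}_q$ include the quantum flag manifolds and the odd-dimensional quantum spheres. Their function algebras form a continuous field over $0 < q \le 1$ with commutative fiber at $q = 1$. Nagy~\cite{Na} showed that evaluation maps of this field are $\KK$-equivalences in the case of $\SU_q(n)$, and Neshveyev--Tuset~\cite{NT12} did so in general. Yamashita~\cite{Ya} then proved that they are equivalences for the left and right translations by $T$, and deduced a Borsuk--Ulam theorem for quantum spheres. For $q < 1$ the algebras $C(G_q)$ are now even known to be isomorphic, by work of Giselsson~\cite{Gi}, but such a result cannot reach the classical fiber.

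The proof in~\cite{Ya} has two halves. The first treats products of quantum discs. It combines Pimsner's homotopy for the Toeplitz algebra, the equivariant Universal Coefficient Theorem, and a double induction that computes equivariant $K$-groups. The second reduces the theorem to the discs by means of the composition series of~\cite{NT12}. That series rests in turn on the classification of irreducible representations by Soibelman~\cite{So} and Stokman--Dijkhuizen~\cite{SD}, and on the Bruhat decomposition at $q = 1$.

The purpose of this paper is to prove Yamashita's theorem in full (Theorem~\ref{thm:main}) without any of these tools. We keep the plan of reducing to discs, which goes back to Nagy, and replace both halves. For the discs we observe that the generator $Z$ is itself a Kasparov cycle over the whole field. It is the Bott element at $q = 1$ and has index $-1$ at $q < 1$, and nothing more is needed (Section~\ref{sec:discs}). That the Bott element deforms to a rank one projection is familiar from the work of Elliott--Natsume--Nest~\cite{ENN}.

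The composition series is constructed directly in the algebra of sections (Sections~\ref{sec:leaves} and~\ref{sec:comparison}). The main step is Proposition~\ref{prop:image}, where the cancellation property of the coproduct produces a whole cell, one disc at a time and for all $q$ at once. This takes the place of the irreducibility theorems, and the classical fiber needs no geometric argument of its own. Two lemmas along the way record facts due to Soibelman. We include short proofs of them, so that the argument depends only on the background listed in Section~\ref{sec:prelim}.

\section{Preliminaries}
\label{sec:prelim}

We write $(\alpha_i)_{i \in \Pi}$ for the simple roots, $s_i$ for the simple reflections in the Weyl group $W$, and $\omega_i$ for the fundamental weights, and put $q_i = q^{(\alpha_i,\alpha_i)/2}$. The weight lattice $P$ is identified with the character group of $T$, and coroots with homomorphisms $\U(1) \to T$. For weights, $\mu \ge \nu$ means that $\mu - \nu$ is a sum of simple roots.

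We fix a compact interval $J \subset (0,1]$. We assume that it is not a point, since otherwise there is nothing to prove. The section algebra of a continuous field $(A_q)_{q \in J}$ is denoted by $\Gamma_J(A_q)$. Tensor products are minimal, and those of section algebras are taken over $C(J)$.

\subsection{Noncommutative discs}
\label{sec:prelim-discs}

For $q < 1$, let $C(\overline{\Disc}_q)$ be the Toeplitz algebra on $\ell^2\N$, generated by the weighted shift $Z\delta_n = \sqrt{1-q^{2n+2}}\,\delta_{n+1}$. For $q = 1$, let it be the algebra of continuous functions on the closed unit disc, with $Z$ the coordinate function. The element $d = (1-ZZ^*)^{1/2}$ satisfies
\[
dZ = qZd, \qquad ZZ^* = 1 - d^2, \qquad Z^*Z = 1 - q^2d^2,
\]
and $d\delta_n = q^n\delta_n$ when $q < 1$. The symbol map $C(\overline{\Disc}_q) \to C(\U(1))$ sends $Z^*$ to the coordinate $z$. Its kernel $C_0(\Disc_q)$ consists of the compact operators if $q < 1$, and of the functions vanishing on the boundary if $q = 1$. The circle acts by $\theta_z(Z^*) = zZ^*$.

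These algebras form a continuous field whose section algebra is generated by $C(J)$ and $Z$~\cite[Section~6]{NT12}. By nuclearity, tensor products of such fields are continuous as well~\cite{KW}. We put
\[
\overline{D}_i = \Gamma_J(C(\overline{\Disc}_{q_i})), \qquad D_i = \Gamma_J(C_0(\Disc_{q_i})).
\]
The section $d$ is strictly positive in $D_i$. For any $n \ge 1$, the elements $d$ and $d^nZ^*$ generate $D_i$ as a C$^*$-algebra over $C(J)$. Indeed, $D_i$ is the closed $C(J)$-span of the monomials $d^aZ^{*b}$ ($a \ge 1$, $b \ge 0$) and their adjoints. The power $(d^nZ^*)^b$ equals $d^{nb}Z^{*b}$ up to an invertible function, and multiplying the latter by $d^a(d^{nb}+\varepsilon)^{-1}$ gives $d^aZ^{*b}$ in the limit $\varepsilon \to 0$.

\subsection{The field of \texorpdfstring{$q$}{q}-deformations}

We follow the conventions of~\cite{NT12}. For a dominant weight $\lambda$, the irreducible unitary $\mathcal{U}_q(\mathfrak{g})$-modules of highest weight $\lambda$ can be realized on one Hilbert space $V_\lambda$, with the generators $E_i$, $F_i$ and the weight spaces depending continuously on $q$. Vectors of $V_\lambda$ will be allowed to depend continuously on $q$. The matrix coefficients $c_{\xi,\eta} = (\,\cdot\,\eta,\xi)$ then span a dense subspace of $\Gamma_J(C(G_q))$~\cite[Section~1]{NT11}. For an orthonormal basis $(e_n)_n$ of $V_\lambda$ we have
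\begin{equation}
\label{eq:unitary}
\Delta(c_{\xi,\eta}) = \sum_n c_{\xi,e_n} \otimes c_{e_n,\eta}, \qquad \sum_n c_{e_n,\xi}^*\, c_{e_n,\eta} = (\eta,\xi)1.
\end{equation}
Together these give the cancellation identity
\begin{equation}
\label{eq:cancel}
1 \otimes c_{\xi,\eta} = \sum_n (c_{e_n,\xi}^* \otimes 1)\, \Delta(c_{e_n,\eta}).
\end{equation}

For $\mu \in W\lambda$ we choose a unit vector $v_\mu \in V_\lambda$ of weight $\mu$, and for $\xi \in V_\lambda$ we put $c(\xi) = c_{\xi,v_\lambda}$. We use two standard facts. The Haar state is faithful on $C(G_q)$, by coamenability~\cite{Ba}. The products $c(\xi)^*c(\eta)$, where $\xi \in V_\lambda$, $\eta \in V_{\lambda'}$ and $\lambda,\lambda'$ are arbitrary, span $\C[G_q]$. This is the algebraic triangular decomposition; see~\cite{So} or~\cite[Proposition~9.2.2]{Jo}.

For homomorphisms or states $\phi,\psi$ on $C(G_q)$ we write $\phi * \psi = (\phi \otimes \psi)\Delta$. The translations by $t \in T$ are $L_t = (\ev_t \otimes \iota)\Delta$ and $R_t = (\iota \otimes \ev_t)\Delta$. Let $\tau\colon C(G_q) \to C(T)$ be the restriction map, and let $\tau_i\colon C(G_q) \to C(\U(1))$ be its pullback along $\alpha_i^\vee$.

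Each simple root gives a restriction map $\sigma_i\colon C(G_q) \to C(\SU_{q_i}(2))$, and $\sigma_i$ takes continuous sections to continuous sections~\cite[Section~1]{NT11}. The algebra $C(\SU_{q_i}(2))$ is generated by the entries $\alpha,\gamma$ of the first column of the fundamental corepresentation. Let
\[
\pi_i\colon C(G_q) \to C(\overline{\Disc}_{q_i})
\]
be $\sigma_i$ followed by the homomorphism $\alpha \mapsto Z^*$, $\gamma \mapsto d$. The symbol map carries $\pi_i$ to $\tau_i$. The convolution $\pi_i * \tau_i$ is $\sigma_i$ followed by $\alpha \mapsto Z^* \otimes z$, $\gamma \mapsto d \otimes z$. For $q < 1$ the last map is unitarily equivalent to the standard faithful representation of $C(\SU_{q_i}(2))$~\cite{Wo}. Hence
\begin{equation}
\label{eq:rank-one}
\ker(\pi_i * \tau_i) = \ker \sigma_i \qquad (q < 1).
\end{equation}

\subsection{Poisson--Lie subgroups}
\label{sec:prelim-subgroups}

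Fix a subset $S \subset \Pi$ and a subgroup $L$ of the lattice $P^c(S)$ spanned by the $\omega_i$ with $i \notin S$. Let $T_L \subset T$ be the annihilator of $L$. The quantum subgroup $K^{S,L}_q$ is generated by $T_L$ and the $E_j, F_j$ with $j \in S$. The elements of $C(G_q)$ that are invariant under its right translations form the algebra $C(G_q/K^{S,L}_q)$, and these algebras form a continuous subfield~\cite[Proposition~5.3]{NT12}. We put
\[
A = \Gamma_J(C(G_q/K^{S,L}_q)), \qquad H = T \times (T/T_L).
\]
The algebra $A$ is the closed span of the $c_{\xi,\eta}$ with $\eta$ fixed by $K^{S,L}_q$ for every $q$, and $H$ acts on it by left and right translations. The choice $S = \emptyset$, $L = P$ gives $A = \Gamma_J(C(G_q))$.

If $\lambda \in P^c(S)$ is dominant, then $v_\lambda$ is killed by $E_j$ and $F_j$ for $j \in S$, so it spans a one-dimensional representation of $K^{S,L}_q$. Therefore, for dominant $\lambda,\lambda' \in P^c(S)$,
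\begin{equation}
\label{eq:invariant}
c(\xi)^*c(\eta) \in A \qquad (\xi \in V_\lambda,\ \eta \in V_{\lambda'},\ \lambda' - \lambda \in L).
\end{equation}

Let $W^S$ be the set of $w \in W$ with $w\alpha_j > 0$ for all $j \in S$. These are the shortest coset representatives for the stabilizer of $\lambda_S = \sum_{i \notin S} \omega_i$. By~\eqref{eq:invariant}, the elements
\[
h_w = c(v_{w\lambda_S})^*\, c(v_{w\lambda_S}) \qquad (w \in W^S)
\]
belong to $A$.

\subsection{Equivariant \texorpdfstring{$\KK$}{KK}-theory}
\label{sec:prelim-KK}

We need two results. The first is equivariant Bott periodicity~\cite[\S5]{Ka}: the class in $\KK^{\U(1)}(\C, C_0(\Disc_1))$ given by multiplication by the coordinate function of the open disc is invertible.

The second concerns an extension $0 \to I \to B \to B/I \to 0$ of separable nuclear $H$-algebras. By the Choi--Effros theorem and averaging, it has an equivariant completely positive contractive section, so it gives six-term exact sequences in $\KK^H$~\cite[Section~2.3]{MN}. Consequently $B$ is $\KK^H$-contractible if $I$ and $B/I$ are, and the quotient map is a $\KK^H$-equivalence if and only if $I$ is $\KK^H$-contractible. The same holds for any torus in place of $H$.

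\section{Equivariant comparison of quantum spaces}

\subsection{Comparison of quantum discs}
\label{sec:discs}

\begin{prop}
\label{prop:discs}
For any $i_1,\dots,i_k \in \Pi$ and $q_0 \in J$, the evaluation map $\ev_{q_0}$ of $D = D_{i_1} \otimes \cdots \otimes D_{i_k}$ is a $\KK^{\U(1)^k}$-equivalence.
\end{prop}

\begin{proof}
Over $J \setminus \{1\}$ the shift $Z$ is norm continuous in $q$, so the field is equivariantly constant there. If $1 \notin J$ or $q_0 = 1$, the kernel of $\ev_{q_0}$ is therefore a sum of at most two cones, and the assertion holds. So we may assume that $1 \in J$, and we know that $\ev_1$ is invertible.

The multiplier $Z$ of $D_i$ is unitary modulo $D_i$ and is an eigenvector for $\theta$. After twisting the action on one summand by a character, we get a class
\[
\beta_i = \left[ D_i \oplus D_i,\ \begin{pmatrix} 0 & Z^* \\ Z & 0 \end{pmatrix} \right] \in \KK^{\U(1)}(\C, D_i).
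\]
Its fiber at $q = 1$ is the Bott element, which is invertible. At $q < 1$, Morita equivalence identifies its fiber with the equivariant index of the shift $Z$. The shift is injective with one-dimensional cokernel, so this index is minus a character, which is also invertible.

Let $\beta \in \KK^{\U(1)^k}(\C, D)$ be the exterior product of the $\beta_{i_r}$, restricted to the diagonal of $J^k$. Then $\ev_q \circ \beta$ is invertible for every $q \in J$. Taking $q = 1$ shows that $\beta$ is invertible, and taking $q = q_0$ then shows that $\ev_{q_0}$ is.
\end{proof}

\subsection{Quantum symplectic leaves}
\label{sec:leaves}

For any word $\bi = (i_1,\dots,i_k)$ in $\Pi$, reduced or not, put
\[
\rho_\bi = \pi_{i_1} * \cdots * \pi_{i_k} * \tau, \qquad B_\bi = D_{i_1} \otimes \cdots \otimes D_{i_k} \otimes C(T/T_L).
\]
For the empty word these are $\tau$ and $C(J) \otimes C(T/T_L)$. Applied fiberwise, $\rho_\bi$ maps $A$ into $\overline{D}_{i_1} \otimes \cdots \otimes \overline{D}_{i_k} \otimes C(T/T_L)$, which contains $B_\bi$ as an ideal.

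As in~\cite[Section~3.3]{Ya}, these maps are equivariant because
\[
\pi_i L_t = \theta_{\alpha_i(t)}\, \pi_i\, R_{s_i(t)} \qquad (t \in T).
\]
To check this, note that $T$ is generated by $\ker\alpha_i$ and the image of $\alpha_i^\vee$. An element of $\ker\alpha_i$ is fixed by $s_i$ and commutes with $E_i$ and $F_i$, which gives the formula in that case. For $t = \alpha_i^\vee(z)$ both sides factor through $\sigma_i$ and send $\alpha$ to $zZ^*$ and $\gamma$ to $\bar{z}d$. Since $(R_t \otimes \iota)\Delta = (\iota \otimes L_t)\Delta$, we obtain
\[
\rho_{(i,\bj)} L_t = (\theta_{\alpha_i(t)}\pi_i \otimes \rho_\bj L_{s_i(t)})\Delta.
\]
By induction, $\rho_\bi$ is equivariant for an action of $H$ which translates $T/T_L$ and rotates the discs through a homomorphism $H \to \U(1)^k$. We equip $B_\bi$ with this action.

The next lemma is Soibelman's computation; compare~\cite[Lemma~2.3]{NT12}. For $\mu \in W\lambda$, let $M_\mu \subset V_\lambda$ be the smallest subspace that contains $v_\mu$ and is stable under all the $E_j$. It is spanned by vectors of weights $\ge \mu$.

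\begin{lem}
\label{lem:string}
Let $\lambda$ be a dominant weight, let $\bi$ be a reduced word for $w \in W$, and put $\mu = w\lambda$.
\begin{enumerate}
\item If $\xi \perp M_\mu$, then $\rho_\bi(c(\xi)) = 0$.
\item Suppose that $\bi = (i,\bj)$, and put $\nu = s_i\mu$ and $m = (\nu,\alpha_i^\vee) \ge 0$. For $0 \le r \le m$, let $\xi_r$ be the normalization of $F_i^r v_\nu$. Then
\[
\rho_\bi(c(\xi_r)) = y_r \otimes \rho_\bj(c(v_\nu)), \qquad y_r = b_r\, d^r Z^{*(m-r)},
\]
where the $b_r \in C(J)$ are invertible, $|b_m| = 1$, and $\sum_r y_r^*y_r = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For the empty word, (1) holds because $\tau(c(\xi))$ is $(v_\lambda,\xi)$ times the character $\lambda$. Now let $\bi = (i,\bj)$ and assume (1) for $\bj$. The weight $\nu + \alpha_i$ is longer than $\lambda$, so $E_iv_\nu = 0$. Thus the $\xi_r$ span a module of spin $m/2$ for $E_i,F_i$, with lowest weight vector $\xi_m$ proportional to $v_\mu$. It follows that $M_\nu \subset M_\mu$. Since $F_iv_\mu = 0$ and $[F_i,E_j]$ acts on weight vectors by scalars, $M_\mu$ is stable under $F_i$. Consider the expansion
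\[
\rho_\bi(c(\xi)) = \sum_n \pi_i(c_{\xi,e_n}) \otimes \rho_\bj(c(e_n)).
\]

For (1), take a basis adapted to $M_\mu \oplus M_\mu^\perp$. The first factor vanishes when $e_n \in M_\mu$, and the second when $e_n \perp M_\mu$.

For (2), take a basis containing the $\xi_s$. The first factor vanishes unless $e_n$ is one of the $\xi_s$, and the second vanishes for $s \ge 1$ because then $\xi_s \perp M_\nu$. This leaves one term, with $y_r = \pi_i(c_{\xi_r,\xi_0})$, and $\sum_r y_r^*y_r = 1$ by unitarity. Embedding the spin $m/2$ module in the $m$-th tensor power of the fundamental one shows that $\sigma_i(c_{\xi_r,\xi_0})$ is a nonzero multiple of $\gamma^r\alpha^{m-r}$. The coefficient is continuous in $q$, and has modulus one for $r = m$.
\end{proof}

Iterating (2) with $r = m$, we find that, up to a function of modulus one,
\begin{equation}
\label{eq:extremal}
\rho_\bi(c(v_{w\lambda})) = d^{m_1} \otimes \cdots \otimes d^{m_k} \otimes \lambda, \qquad m_r = (s_{i_{r+1}} \cdots s_{i_k}\lambda, \alpha_{i_r}^\vee).
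\end{equation}
If $\lambda = \lambda_S$ and $w \in W^S$, then every $m_r$ is positive, for otherwise a letter could be deleted without changing $w\lambda_S$. In that case $\rho_\bi(h_w)$ is a strictly positive element of $B_\bi$.

\begin{prop}
\label{prop:image}
If $\bi$ is a reduced word for $w \in W^S$, then $\rho_\bi(A)$ contains $B_\bi$.
\end{prop}

\begin{proof}
Every element of $L$ is a difference $\lambda' - \lambda$ of dominant weights in $P^c(S)$, and this character is the image of $c(v_\lambda)^*c(v_{\lambda'}) \in A$ under $\tau$. This settles the empty word.

Let $\bi = (i,\bj)$. Then $\bj$ is a reduced word for $u = s_iw \in W^S$, and we put $x = \rho_\bj(h_u)$. By~\eqref{eq:invariant} and Lemma~\ref{lem:string} for $\lambda_S$, the algebra $\rho_\bi(A)$ contains all the elements $y_r^*y_s \otimes x$. Summing over $r = s$, we see that it contains $1 \otimes x$. Hence the closed self-adjoint $C(J)$-module
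\[
Y = \{ y \in \overline{D}_i \mid y \otimes x \in \rho_\bi(A) \}
\]
is an algebra, because
\[
yy' \otimes x = \lim_{\varepsilon \to 0}\, (y \otimes x)(y' \otimes x)(1 \otimes x + \varepsilon)^{-1}.
\]
Here $m \ge 1$, and $Y$ contains $y_m^*y_m = d^{2m}$ and $y_m^*y_{m-1}$, which is an invertible multiple of $d^{2m-1}Z^*$. So $D_i \subset Y$ by Section~\ref{sec:prelim-discs}.

Now let $y \in D_i$, and let $\eta$ be fixed by $K^{S,L}_q$. The cancellation identity~\eqref{eq:cancel} gives
\[
y \otimes x\rho_\bj(c_{\xi,\eta}) = \sum_n \bigl(y\,\pi_i(c_{e_n,\xi})^* \otimes x\bigr)\, \rho_\bi(c_{e_n,\eta}).
\]
The right side lies in $\rho_\bi(A)$, since $y\,\pi_i(c_{e_n,\xi})^* \in D_i \subset Y$. Thus $\rho_\bi(A)$ contains $y \otimes xb$ for all $y \in D_i$ and $b \in \rho_\bj(A)$, and by induction for all $b \in B_\bj$. As $x$ is strictly positive in $B_\bj$, these elements span a dense subspace of $B_\bi$.
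\end{proof}

We turn to the kernels, and write $\phi \sim \psi$ when two homomorphisms have the same kernel. This relation is preserved by convolution on either side, since the minimal tensor product preserves injections. Parts (2) and (3) below are usually read off from Soibelman's classification. Our proof of (2) is a form of his highest weight argument, and that of (3) is modelled on~\cite[Proposition~3.5]{BCV}.

\begin{lem}
\label{lem:kernels}
For $q < 1$, the following hold on $C(G_q)$.
\begin{enumerate}
\item For any word $\bj$, we have $\tau_i * \rho_\bj \sim \rho_\bj$ and $\rho_{(i,\bj)} \sim \sigma_i * \rho_\bj$.
\item If $\bi$ and $\bj$ are reduced words for the same $w \in W$, then $\rho_\bi \sim \rho_\bj$.
\item The kernels of the $\rho_\bi$, over all words $\bi$, have zero intersection.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first relation holds because $\ker\rho_\bj$ is invariant under the $L_t$. With~\eqref{eq:rank-one} it gives $\pi_i * \rho_\bj \sim \pi_i * \tau_i * \rho_\bj \sim \sigma_i * \rho_\bj$.

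(2) Let $\rho_\bi$ act on $(\ell^2\N)^{\otimes k} \otimes L^2(T)$. The vector $\Omega = \delta_0^{\otimes k} \otimes 1$ is cyclic, by Proposition~\ref{prop:image} for the trivial subgroup. So it suffices to show that its vector state depends only on $w$. By~\eqref{eq:extremal}, $\rho_\bi(c(v_{w\lambda}))\Omega$ is the unit vector $\delta_0^{\otimes k} \otimes \lambda$, up to a phase. The unitarity relation in~\eqref{eq:unitary} then forces $\rho_\bi(c(\xi))\Omega = 0$ for $\xi \perp v_{w\lambda}$. Hence, for $\xi \in V_\lambda$ and $\eta \in V_{\lambda'}$, the value of the state at $c(\xi)^*c(\eta)$ is $(\xi,v_{w\lambda})(v_{w\lambda},\eta)$ if $\lambda = \lambda'$, and zero otherwise. These elements span $\C[G_q]$.

(3) Let $a \ge 0$ lie in the intersection. By (1), $a$ is killed by every $\sigma_{i_1} * \cdots * \sigma_{i_n} * \tau$, and hence by every $\sigma_{i_1} * \cdots * \sigma_{i_n}$. Let $\varphi$ be the average over $i \in \Pi$ of the Haar states of $\SU_{q_i}(2)$ composed with $\sigma_i$. Then $\varphi^{*n}(a) = 0$ for all $n \ge 1$. On $V_\lambda$, the state $\varphi$ acts as the average of the orthogonal projections onto $\ker E_i \cap \ker F_i$. Its powers converge to the projection onto the intersection of these subspaces, which is zero unless $\lambda = 0$. So $\varphi^{*n}$ converges pointwise to the Haar state, and $a = 0$ by faithfulness.
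\end{proof}

\subsection{Comparison of quantum homogeneous spaces}
\label{sec:comparison}

Choose a reduced word for each $w \in W^S$, and write $\rho_w$ and $B_w$ accordingly. Enumerate $W^S = \{w_1,\dots,w_N\}$ so that $w_m\lambda_S \ge w_n\lambda_S$ implies $m \le n$. If $u < w$ in the Bruhat order, then $u\lambda_S \ge w\lambda_S$, so smaller elements come earlier in this list. Consider the $H$-invariant ideals
\[
I_n = \{ a \in A \mid \rho_{w_1}(a) = 0,\ \dots,\ \rho_{w_n}(a) = 0 \}, \qquad I_0 = A.
\]
The following is the form of~\cite[Theorem~3.1]{NT12} that we need for the algebra of sections.

\begin{prop}
\label{prop:series}
We have $I_N = 0$, and $\rho_{w_n}(I_{n-1}) = B_{w_n}$ for $1 \le n \le N$.
\end{prop}

\begin{proof}
A section of a continuous field over $J$ is zero once it vanishes for $q < 1$. So Lemma~\ref{lem:kernels} may be used to compare kernels on $A$.

We first claim that any word $\bi$ satisfies $\rho_\bi \sim \rho_w$ on $A$, for some $w \in W^S$ which is the product of a subword of $\bi$. Let $\bi = (i,\bj)$, and suppose that $u \in W^S$ does this for $\bj$. Since $\Delta$ maps $C(G_q/K^{S,L}_q)$ into $C(G_q) \otimes C(G_q/K^{S,L}_q)$, we have $\rho_\bi \sim \pi_i * \rho_u$ on $A$. There are three cases.
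\begin{itemize}
\item If $s_iu$ is longer than $u$ and lies in $W^S$, we take $w = s_iu$.
\item If $s_iu$ is shorter than $u$, then $u$ has a reduced word $(i,\bk)$. The coproduct of $C(\SU_{q_i}(2))$ is injective, so $\sigma_i * \sigma_i \sim \sigma_i$. Hence $\pi_i * \rho_u \sim \sigma_i * \sigma_i * \rho_\bk \sim \rho_u$, and we take $w = u$.
\item Otherwise $s_iu\alpha_j < 0$ for some $j \in S$. Then $u\alpha_j = \alpha_i$ and $s_iu = us_j$, so $\pi_i * \rho_u \sim \rho_{(\bk,j)}$, where $\bk$ is the word of $u$. For $a \in A$ and $t \in T$, the element $R_t(a)$ is invariant under right translation by $\SU_{q_j}(2)$. So $\rho_{(\bk,j)}(a)$ is $\rho_u(a)$ with an extra tensor factor $1$, and again we take $w = u$.
\end{itemize}
This proves the claim. With Lemma~\ref{lem:kernels}(3), it gives $I_N = 0$.

Let $\bi$ be the word of $w_n$, and let $a \in I_{n-1}$. By the claim and the choice of enumeration, $\rho_\bj(a) = 0$ whenever $\bj$ is obtained from $\bi$ by deleting a letter. Applying the symbol map to the $r$-th factor of $\rho_\bi(a)$ replaces $\pi_{i_r}$ by $\tau_{i_r}$, so the result is zero by Lemma~\ref{lem:kernels}(1). An element killed by all these symbol maps lies in $B_\bi$, the algebras involved being nuclear. Thus $\rho_{w_n}(I_{n-1}) \subset B_{w_n}$.

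Conversely, for $m < n$ we do not have $w_n\lambda_S \ge w_m\lambda_S$, so $\rho_{w_m}(h_{w_n}) = 0$ by Lemma~\ref{lem:string}(1). Hence $\rho_{w_n}(I_{n-1})$ contains the strictly positive element $\rho_{w_n}(h_{w_n})$ of $B_{w_n}$. It is also an ideal of $B_{w_n}$ by Proposition~\ref{prop:image}, so it is all of $B_{w_n}$.
\end{proof}

\begin{thm}[Yamashita~\cite{Ya}]
\label{thm:main}
For every compact interval $J \subset (0,1]$ and every $q_0 \in J$, the homomorphism
\[
\ev_{q_0}\colon \Gamma_J(C(G_q/K^{S,L}_q)) \to C(G_{q_0}/K^{S,L}_{q_0})
\]
is invertible in $\KK^{T \times (T/T_L)}$.
\end{thm}

\begin{proof}
For a $C(J)$-algebra $B$, let $B^\circ = C_0(J \setminus \{q_0\})B$ be the kernel of evaluation at $q_0$. The functor $B \mapsto B^\circ$ is exact, so Proposition~\ref{prop:series} gives extensions of $H$-algebras
\[
0 \to I_n^\circ \to I_{n-1}^\circ \to B_{w_n}^\circ \to 0 \qquad (1 \le n \le N)
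\]
with $I_N^\circ = 0$. The algebras $B_{w_n}$ are nuclear, and hence so are the $I_n$ and $I_n^\circ$. Restricting Proposition~\ref{prop:discs} along $H \to \U(1)^k$ and tensoring with $C(T/T_L)$, we see that each $B_{w_n}^\circ$ is $\KK^H$-contractible. By Section~\ref{sec:prelim-KK} and descending induction on $n$, so is $A^\circ = I_0^\circ$. Therefore $\ev_{q_0}$ is a $\KK^H$-equivalence.
\end{proof}

\begin{rmk}
The non-equivariant theorem~\cite[Theorem~6.1]{NT12} was not used, and it follows by forgetting the action. From~\cite{NT11,NT12} we took only the construction of the continuous fields and of the restriction maps between them. The existence of the field $(C(G_q/K^{S,L}_q))_q$ is presupposed by the statement of the theorem.
\end{rmk}

\begin{thebibliography}{NT12}

\bibitem[Ba]{Ba}
T.~Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999), 167--198.

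\bibitem[BCV]{BCV}
M.~Brannan, B.~Collins, and R.~Vergnioux, \emph{The Connes embedding property for quantum group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3799--3819.

\bibitem[ENN]{ENN}
G.~A. Elliott, T.~Natsume, and R.~Nest, \emph{The Heisenberg group and $K$-theory}, $K$-Theory \textbf{7} (1993), 409--428.

\bibitem[Gi]{Gi}
O.~Giselsson, \emph{$q$-Independence of the Jimbo--Drinfeld quantization}, arXiv:1811.01864.

\bibitem[Jo]{Jo}
A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, Berlin, 1995.

\bibitem[Ka]{Ka}
G.~G. Kasparov, \emph{The operator $K$-functor and extensions of C$^*$-algebras}, Math. USSR-Izv. \textbf{16} (1981), 513--572.

\bibitem[KW]{KW}
E.~Kirchberg and S.~Wassermann, \emph{Operations on continuous bundles of C$^*$-algebras}, Math. Ann. \textbf{303} (1995), 677--697.

\bibitem[MN]{MN}
R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

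\bibitem[Na]{Na}
G.~Nagy, \emph{Deformation quantization and $K$-theory}, Perspectives on quantization, Contemp. Math., vol.~214, Amer. Math. Soc., 1998, pp.~111--134.

\bibitem[NT11]{NT11}
S.~Neshveyev and L.~Tuset, \emph{$K$-homology class of the Dirac operator on a compact quantum group}, Doc. Math. \textbf{16} (2011), 767--780; arXiv:1102.0248.

\bibitem[NT12]{NT12}
S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250; arXiv:1103.4346.

\bibitem[So]{So}
Ya.~S. Soibelman, \emph{The algebra of functions on a compact quantum group, and its representations}, Leningrad Math. J. \textbf{2} (1991), 161--178.

\bibitem[SD]{SD}
J.~V. Stokman and M.~S. Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. \textbf{203} (1999), 297--324.

\bibitem[Wo]{Wo}
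S.~L. Woronowicz, \emph{Twisted $\SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 117--181.

\bibitem[Ya]{Ya}
M.~Yamashita, \emph{Equivariant comparison of quantum homogeneous spaces}, Comm. Math. Phys. \textbf{317} (2013), 593--614; arXiv:1109.2991.

\end{thebibliography}

\end{document}
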